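\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mthm}{Theorem}

\theoremstyle{definition}
\newtheorem{ntt}[thm]{}
\newtheorem{ex}[thm]{Example}

\newcommand{\lbr}{[\![}
\newcommand{\rbr}{]\!]}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mI}{\mathcal{I}}
\newcommand{\tor}{\mathfrak{t}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\PGL}{\mathrm{PGL}}
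\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\PSO}{\mathrm{PSO}}
\newcommand{\Spin}{\mathrm{Spin}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\depth}{depth}

\title[Invariants of formal group rings]{Heights, torsion primes and the invariants of formal group rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\tableofcontents

\section{Introduction}

Let $G$ be a split simple algebraic group of rank $r$, let $M$ be the character
group of a split maximal torus $T$, and let $W$ be the Weyl group. Two theorems
on invariants of $W$ underlie the classical computations with flag varieties.
The invariants of the symmetric algebra of $M$ form a polynomial ring once the
torsion index $\tor$ of $G$ is inverted (Demazure \cite{De}). For the group ring
no prime needs to be inverted: if $G$ is simply connected, then $\ZZ[M]^W$ is the
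polynomial ring on the fundamental characters.

Calm\`es, Petrov and Zainoulline \cite{CPZ} placed these two rings in a family.
To a formal group law $F$ over a ring $R$ they attached the formal group ring
$R\lbr M\rbr_F$. For an oriented cohomology theory with law $F$, this is the
cohomology of the classifying space of $T$ \cite{CZZ}. They proved that it is
free over its invariants if $\tor$ is invertible and $R$ has no $2$-torsion, and
they left open the structure of the ring $R\lbr M\rbr_F^W$. Invariants for
different laws were later compared in \cite{MZZ}.

The difficulty lies at the primes dividing $\tor$, where the two classical laws
already behave differently. We show that at such a prime the answer is governed
by the height of $F$.

\begin{mthm}
Let $F$ be a formal group law of finite height $h$ over a field $k$ of
characteristic $p$, and let $A=k\lbr M\rbr_F^W$.
\begin{enumerate}
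\item The ring $A$ is a power series ring if and only if $p\nmid\tor$, or $h=1$
and $p\nmid|\pi_1(G)|$, or $G\simeq\SO_{2n+1}$.
\item Suppose that $A$ is not a power series ring. If $p=2$, suppose also that
$(G,h)$ is none of $(\PSp_6,2)$, $(\PSp_6,3)$, $(\PSp_8,2)$, $(\PSO_8,2)$. Then
$A$ is Cohen--Macaulay if and only if one of the following holds:
\begin{itemize}
\item $h=1$;
\item $h=2$ and $p\nmid|\pi_1(G)|$;
\item $G$ is isomorphic to $\PGL_3$, $G_2$ or $\SO_{2n}$.
\end{itemize}
In the remaining cases $A$ does not even satisfy Serre's condition $(S_3)$.
\end{enumerate}
\end{mthm}

For simply connected groups no case is left out. At a torsion prime the
invariants are smooth in height $1$, have a cyclic quotient singularity in height
$2$, and fail to be Cohen--Macaulay in every finite height $h\ge3$, with the single
exception of $G_2$. Thus, outside a short list of groups, the invariants are
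Cohen--Macaulay in height $h$ exactly when they are smooth in height $h-1$.

It follows that the classical picture has no analogue in algebraic cobordism.
For simply connected $G$, the invariants over the Lazard ring form a power series
ring only in types $A$ and $C$. In all other types except $G_2$ they are not even
a finite free module over a power series subring (Corollary~\ref{CR:cob}).

Part (1) is a special case of a Chevalley--Shephard--Todd theorem which holds for
every finite group $W$ of automorphisms of a lattice: the invariants are smooth
if and only if the stabilizer of each $h$-tuple of $p$-power torsion points of
the complex torus is generated by reflections (Theorem~\ref{RC:main}).

\medskip

Comparison with the additive law through the associated graded ring, as in
\cite{CPZ}, loses the height. We deform $F$ instead. In characteristic $0$ the
formal group acquires $h$ independent torsion points, and these detect
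singularities. They say nothing about depth, because finite quotients of smooth
varieties in characteristic $0$ are Cohen--Macaulay. In characteristic $p$ one
can still acquire $h-1$ independent torsion points. Their stabilizers act wildly,
and this gives an obstruction in group cohomology. It remains to carry the
obstruction back to the special fibre. Formation of invariants need not commute
with specialization, but we prove that it does in codimension at most $2$, and
then everywhere if the special fibre satisfies $(S_3)$.

Several ingredients come from earlier work. Trading height for tuples of
commuting elements is the principle of the character theories of
Hopkins--Kuhn--Ravenel \cite{HKR} and Stapleton \cite{Sta}. The case $h=1$ is
multiplicative invariant theory \cite{St1,Lor}, and the determinant of
section~\ref{RC} is modelled on \cite{St1}. The cohomological obstruction goes
back to Ellingsrud--Skjelbred \cite{ES} and Kemper \cite{Ke}. The local cohomology
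argument of section~\ref{LI} is that of Grothendieck \cite{SGA2} and Koll\'ar
\cite{Ko}. The positive statement in height $2$ is deduced from Looijenga's theorem
\cite{Loo}, in the characteristic-free form due to Davis \cite{Da}; no other part
of the theorem depends on that result. We do not decide the four excluded pairs,
and we do not treat infinite height, that is, the additive law modulo $p$.

\medskip

There are three parts. In the first, we describe inertia groups
(section~\ref{IG}), construct the deformations (section~\ref{DT}) and prove the
regularity criterion (section~\ref{RC}). In the second, we lift invariants along a
deformation (sections~\ref{SG} and~\ref{LI}) and derive the obstruction to $(S_3)$
(section~\ref{WP}). In the third, we prove the theorem above (section~\ref{CL}),
pass to cobordism (section~\ref{CR}) and give examples (section~\ref{EX}).

\medskip
\paragraph{\bf Notation}
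We fix a field $k$ of characteristic $p>0$ and a one-dimensional commutative
formal group law $F$ over $k$ of finite height $h$. The letter $M$ stands for a
lattice of rank $r$, and $N$ for its dual. In Part~1, $W$ is any finite subgroup of
$\mathrm{GL}(M)$. We write $\rho(w)$ for the rank of $w-1$, so that the reflections
are the elements with $\rho(w)=1$. We put $T_p=\Hom(M,\QQ_p/\ZZ_p)$ and regard a
tuple $t\in T_p^n$ as a homomorphism $M\to(\QQ_p/\ZZ_p)^n$. Its stabilizer is
$$
W_t=\{w\in W\mid (w-1)M\subseteq\ker t\}.
$$
The Lazard ring is denoted by $\LL$.


\part{Torsion points and regularity.}

\section{Inertia groups}\label{IG}

We begin with the action of $W$ on the spectrum of a formal group ring. Because
the height is finite, its fixed loci have the same codimensions as in
characteristic $0$.

\begin{ntt}\label{IG:lift}
A \emph{lift} is a ring $R$ with a surjection $R\to k$ and a formal group law over
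$R$, again written $F$, which reduces to the given one. It is a \emph{valuation
lift} if $R$ is a complete discrete valuation ring; its uniformizer is then
denoted by $\varpi$. We put
$$
S_R=R\lbr M\rbr_F,\qquad A_R=S_R^W.
$$
Recall from \cite[\S2]{CPZ} that $S_R$ is topologically generated by elements
$x_\lambda$, $\lambda\in M$, with $x_{\lambda+\mu}=F(x_\lambda,x_\mu)$ and
$w(x_\lambda)=x_{w\lambda}$. It is the power series ring
$R\lbr x_1,\dots,x_r\rbr$ on the elements attached to any basis of $M$. We denote
its augmentation ideal by $\mI$. Note that $x_\lambda-x_\mu$ is a unit multiple of
$x_{\lambda-\mu}$.
\end{ntt}

\begin{ntt}\label{IG:finite}
The ring $S_R$ is a finite $A_R$-module. Indeed, $x_i$ is a root of
$\prod_w(X-wx_i)$, whose $j$-th coefficient lies in $A_R\cap\mI^j$. So each monomial
$x^\mu$ is a combination of the monomials $x^\nu$ with exponents less than $|W|$,
with coefficients in $A_R\cap\mI^{|\mu|-|\nu|}$, and we can pass to the limit.

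If $R$ is $k$ or a valuation lift, prime avoidance gives
$f_1,\dots,f_r\in\mI^W$ whose images form a system of parameters of $S_k$. Then
$S_R$ and $A_R$ are finite over $R\lbr f_1,\dots,f_r\rbr$. Hence $A_R$ is a complete
Noetherian normal local domain. In particular, $A_k$ is regular if and only if it
is a power series ring over $k$.

For a field extension $k'/k$ we have
$A_{k'}=A_k\otimes_{k\lbr f\rbr}k'\lbr f\rbr$. The map $A_k\to A_{k'}$ is flat and
local, its fibres are Cohen--Macaulay, and its closed fibre is a field. So
regularity, the Cohen--Macaulay property and $(S_3)$ can all be tested over an
algebraic closure of $k$.
\end{ntt}

If a group $\Gamma$ acts on a ring $S$, the inertia group $\Gamma_\fp$ of a prime
$\fp$ consists of the $w$ such that $wf\equiv f \bmod \fp$ for all $f\in S$.

\begin{lem}\label{IG:inertia}
Let $R$ be $k$ or a valuation lift. For a prime $\fp$ of $S_R$, let $M_\fp$ be the
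subgroup of all $\lambda\in M$ with $x_\lambda\in\fp$.
\begin{enumerate}
\item We have $W_\fp=\{w\mid (w-1)M\subseteq M_\fp\}$.
\item If $R=k$, then $M/M_\fp$ is torsion free.
\item If $\lambda_1,\dots,\lambda_d$ are linearly independent, then
$x_{\lambda_1},\dots,x_{\lambda_d}$ is a regular sequence in $S_R$.
\end{enumerate}
In particular, the rank of $M_\fp$ is at most the height of $\fp$, and $W$ acts
faithfully on $S_R$.
\end{lem}

\begin{proof}
Since $\fp$ is closed, $w$ lies in $W_\fp$ if and only if
$x_{w\lambda}-x_\lambda\in\fp$ for all $\lambda$. This gives (1). In $S_k$, if $m$ is
prime to $p$, then $x_{p^am\lambda}$ is a unit multiple of $x_\lambda^{p^{ah}}$.
This gives (2).

By (2), a prime of $S_k$ containing the $x_{\lambda_i}$ contains $d$ of the
coordinates attached to a suitable basis of $M$, so it has height at least $d$.
As $S_k$ is regular, (3) holds for $R=k$. For a valuation lift it follows that
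$\varpi,x_{\lambda_1},\dots,x_{\lambda_d}$ is a regular sequence, and regular
sequences in a Noetherian local ring can be permuted. For faithfulness take
$\fp=0$.
\end{proof}

The following standard fact will be used twice.

\begin{lem}\label{IG:transfer}
Let a finite group $\Gamma$ act on a ring $S$, let $\fp$ be a prime of $S$, and let
$H$ be a subgroup containing $\Gamma_\fp$. Then the ideal $\tr_H^\Gamma(S^H)$ of
$S^\Gamma$ is not contained in $\fp$. Here
$\tr_H^\Gamma(f)=\sum_{w\in\Gamma/H}wf$.
\end{lem}

\begin{proof}
Let $\varphi$ be the map from $S$ to an algebraic closure of the residue field of
$\fp$. If $\varphi w$ and $\varphi$ agree on $S^H$, then $\varphi w=\varphi w'$ for
some $w'\in H$ \cite[V, \S2, no.~2]{BoAC}. Then $ww'^{-1}\in\Gamma_\fp$, so $w\in H$.
Thus $\varphi\circ\tr_H^\Gamma$ is a sum of ring homomorphisms on $S^H$ among which
$\varphi$ occurs exactly once. By linear independence of characters it is nonzero.
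\end{proof}


\section{Deformations and torsion points}\label{DT}

We now realize the groups $W_t$ as inertia groups on deformations of $F$. In this
section $k$ is algebraically closed. For a valuation lift $R$, we write $F(R)$ for
the maximal ideal of $R$ with the group law $F$.

\begin{lem}\label{DT:tors}
Let $a\ge1$. There is a valuation lift $R$ of characteristic $0$ such that $F(R)$
contains $(\ZZ/p^a)^h$. There is a valuation lift $R$ of characteristic $p$ such
that $F(R)$ contains $(\ZZ/p^a)^{h-1}$.
\end{lem}

\begin{proof}
Recall that a homomorphism $\phi$ of formal group laws satisfies
$\phi'(x)=\phi'(0)u(x)$ with $u$ invertible. So its roots are simple if
$\phi'(0)\ne0$.

As $\LL$ is a polynomial ring, $F$ lifts to the Witt vectors of $k$. The series
$[p^b](x)$ has Weierstrass degree $p^{bh}$. It therefore has exactly $p^{bh}$ roots
of positive valuation in an algebraic closure of the fraction field. This holds
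for every $b$, so the $p^a$-torsion is $(\ZZ/p^a)^h$. It is defined over the ring
of integers of a finite extension, whose residue field is still $k$.

For the second assertion we may assume $h\ge2$. The coefficient of $x^p$ in the
universal $p$-series is a polynomial generator of $\LL/p$. So $F$ lifts to
$k\lbr v\rbr$ with $[p](x)=vx^p+\cdots$. Then $[p^b](x)=\phi_b(x^{p^b})$, where
$\phi_b$ is a homomorphism from a Frobenius twist of $F$ to $F$. It satisfies
$\phi_b'(0)\neq0$ and has Weierstrass degree $p^{b(h-1)}$. Hence $[p^b]$ has exactly
$p^{b(h-1)}$ distinct roots of positive valuation, and we conclude as before.
\end{proof}

\begin{prop}\label{DT:point}
Let $t\in T_p^{h}$ (resp.\ $t\in T_p^{h-1}$). There are a valuation lift $R$ of
characteristic $0$ (resp.\ $p$), with fraction field $K$, and a complete regular
local $K$-algebra $\OO$ with residue field $K$, on which $W_t$ acts by
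$K$-algebra automorphisms, such that
\begin{enumerate}
\item $\OO^{W_t}$ is the completion of a local ring of $A_R$, and $\OO$ is finite
over it;
\item a prime of $\OO$ whose inertia group contains $w$ has height at least
$\rho(w)$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma~\ref{DT:tors} we can choose $R$ so that the image of $t$ embeds in $F(R)$.
The resulting homomorphism $M\to F(R)$ defines an $R$-algebra map $S_R\to R$. Its
kernel $\fq$ has $M_\fq=\ker t$, so $W_\fq=W_t$. An element of $W$ which preserves
$\fq$ acts trivially on $S_R/\fq=R$. Hence $W_t$ is also the stabilizer of $\fq$.

Let $\OO$ be the completed local ring of $S_R$ at $\fq$, and let $\hat A$ be that of
$A_R$ at $\fq\cap A_R$. The ring $\hat A\otimes_{A_R}S_R$ is the product of the
completed local rings at the $W$-conjugates of $\fq$. Invariants commute with flat
base change, so $\hat A=\OO^{W_t}$. Finally, a prime as in (2) contains
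$x_\lambda$ for all $\lambda\in(w-1)M$, and Lemma~\ref{IG:inertia}(3) applies
because $\OO$ is flat over $S_R$.
\end{proof}


\section{The regularity criterion}\label{RC}

The aim of this section is Theorem~\ref{RC:main}. A determinant allows us to lift
regularity to characteristic $0$, where Proposition~\ref{DT:point} applies.

\begin{lem}\label{RC:purity}
Let $(\OO,\Gamma)$ be $(S_k,W)$, or a pair $(\OO,W_t)$ as in
Proposition~\ref{DT:point}. If $\OO^\Gamma$ is regular, then $\Gamma$ is generated by
reflections.
\end{lem}

\begin{proof}
The normal subgroup $\Gamma'$ generated by the reflections contains the inertia
groups of all primes of height at most $1$. So $\OO^\Gamma\to\OO^{\Gamma'}$ is
\'etale in codimension $1$, and hence \'etale by purity of the branch locus. It is
a finite local map with trivial residue extension, so it is an isomorphism. The
action is faithful, whence $\Gamma'=\Gamma$.
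\end{proof}

\begin{ntt}\label{RC:datum}
Suppose that $W$ is generated by reflections. Each reflection can be written as
$s_\alpha(\lambda)=\lambda-\alpha^\vee(\lambda)\alpha$ with $\alpha\in M$ and with
$\alpha^\vee$ \emph{primitive} in $N$, uniquely up to a common sign. These pairs form
a reduced root datum. We call the corresponding complex reductive group the
\emph{group of $(M,W)$}. If $(M,W)$ comes from a simple group $G$, we recover the
root datum of $G$, except that $\SO_{2n+1}$ is replaced by $\Sp_{2n}$.

For a reductive group $G$, let $\pi_1(G)$ denote the fundamental group of its
derived subgroup. The prime divisors of $\tor$ are the torsion primes of $G$
\cite[\S7]{De}. These are the divisors of $|\pi_1(G)|$, together with $2$ if there
is a factor not of type $A$ or $C$, with $3$ if there is a factor of type $E$ or
$F$, and with $5$ if there is a factor $E_8$.

We identify $T_p$ with the $p$-power torsion of the maximal torus of $G$, and use
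the following results of Steinberg \cite[2.14, 2.16, 2.27, 2.28]{St2}.
\begin{enumerate}
\item[(T1)] For a tuple $t$, the component group of the centralizer $Z_G(t)$ is
$W_t/W_t^\circ$, where $W_t^\circ$ is generated by the $s_\alpha$ with
$\alpha\in\ker t$. If $t$ is a single element of order $p$, this is a $p$-group.
\item[(T2)] We have $p\nmid|\pi_1(G)|$ if and only if $Z_G(t)$ is connected for all
$t\in T_p$ killed by $p$.
\item[(T3)] We have $p\nmid\tor$ if and only if $Z_G(t)$ is connected for all
$t\in T_p^2$ killed by $p$.
\end{enumerate}
Since the coroots are primitive, $(s_\alpha-1)M=\ZZ\alpha$. So $W_t^\circ$ is the
subgroup generated by all reflections contained in $W_t$.
\end{ntt}

\begin{ntt}
Keep this assumption on $W$, and let $R$ be $k$ or a valuation lift. For
$f\in S_R$ the difference $f-s_\alpha f$ is divisible by $x_\alpha$. The quotient is
the operator $\Delta_\alpha(f)$ of \cite[\S3]{CPZ}. For a family $u=(u_j)$ of $|W|$
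elements of $S_R$, put
$$
\delta(u)=\det(wu_j)_{w,j}.
$$
The rows $w$ and $s_\alpha w$ are congruent modulo $x_\alpha$. By
Lemma~\ref{IG:inertia}(3), the $x_\alpha$ with $\alpha>0$ are pairwise coprime in the
factorial ring $S_R$. So $\delta(u)$ is divisible by
$\prod_{\alpha>0}x_\alpha^{|W|/2}$. We call $u$ \emph{unimodular} if the quotient is
a unit. This depends only on the image of $u$ in $S_k$.
\end{ntt}

\begin{lem}\label{RC:lift}
If $A_k$ is regular, then $A_R$ is regular for every valuation lift $R$.
\end{lem}

\begin{proof}
By Lemma~\ref{RC:purity}, $W$ is generated by reflections. The Cohen--Macaulay ring
$S_k$ is free over $A_k$, of rank $|W|$. We claim that a basis $u$ is unimodular.
It suffices to check this at each prime $\fp$ of height $1$. Let $\kappa$ be its
residue field, and let $\varphi_w\colon S_k\to\kappa$ send $f$ to the class of $wf$.

If $W_\fp=1$, the $\varphi_w$ are distinct, hence linearly independent over
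$\kappa$. They are $A_k$-linear, so they are determined by their values on $u$.
Therefore $\delta(u)\notin\fp$.

Otherwise $M_\fp$ has rank $1$. The group $W_\fp$ acts faithfully on it, so
$W_\fp=\{1,s_\alpha\}$. Let $w$ run through representatives of
$W_\fp\backslash W$, and let $\partial_w(f)$ be the class of $\Delta_\alpha(wf)$.
This is a derivation over $\varphi_w$. It is nonzero, because
$\Delta_\alpha(x_\lambda)$ is a unit when $\alpha^\vee(\lambda)=1$. By the Chinese
remainder theorem, the homomorphisms $\varphi_w+\epsilon\partial_w$ give a surjection
from $\kappa\otimes_{A_k}S_k$ to $\prod_w\kappa[\epsilon]/(\epsilon^2)$. Its
determinant in the basis $u$ is the class of $\pm\delta(u)/x_\alpha^{|W|/2}$, which
is therefore nonzero. This proves the claim.

Lift $u$ to a unimodular family in $S_R$. For $f\in S_R$, the linear system
$wf=\sum_ja_j\,wu_j$, $w\in W$, has a unique solution in the fraction field. By
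Cramer's rule and the divisibility above, $a_j\in S_R$. By uniqueness the $a_j$ are
invariant. So $S_R$ is free over $A_R$, and regularity descends to $A_R$.
\end{proof}

\begin{thm}\label{RC:main}
For a finite subgroup $W$ of $\mathrm{GL}(M)$, the following are equivalent.
\begin{enumerate}
\item The ring $k\lbr M\rbr_F^W$ is a power series ring.
\item For every $t\in T_p^h$, the group $W_t$ is generated by reflections.
\item The group $W$ is generated by reflections, and the group $G$ of $(M,W)$
satisfies either $p\nmid\tor$, or $h=1$ and $p\nmid|\pi_1(G)|$.
\end{enumerate}
\end{thm}

\begin{proof}
We may assume that $k$ is algebraically closed. That (1) implies (2) follows from
Proposition~\ref{DT:point} and Lemmas~\ref{RC:lift} and~\ref{RC:purity}. That (2)
implies (3) follows from the case $t=0$ and from (T1)--(T3).

Assume (3), and suppose first that $p\nmid\tor$. Let $R$ be a valuation lift of
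characteristic $0$. By \cite[Thm.~6.7]{CPZ}, $S_R$ is free of rank $|W|$ over $A_R$.
So $S_k$ is free of rank $|W|$ over the subring $A_R/\varpi A_R$ of $A_k$. This
subring is then regular and has the same fraction field as $A_k$, so the two are
equal.

Suppose now that $h=1$ and $p\nmid|\pi_1(G)|$. Then $F$ is isomorphic to the
multiplicative law, and $A_k$ is a completion of $k[M]^W$. An inclusion of lattices
of index prime to $p$ induces an isomorphism of the rings $S_k$. We may therefore
assume that the derived subgroup of $G$ is simply connected. Then $k[M]^W$ is a
polynomial ring over $k[M^W]$, on the orbit sums of lifts of the fundamental
weights (see \cite{St1} or \cite[Ch.~6]{Lor}). So it is regular.
\end{proof}


\part{The Cohen--Macaulay property.}

From now on $(M,W)$ comes from a simple group $G$. In this part we replace
$\SO_{2n+1}$ by $\Sp_{2n}$, so that the coroots are primitive.

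\section{Invariants of small reflection groups}\label{SG}

We find generators for the invariants of the inertia groups in codimension at
most $2$. They are given by formulas which make sense over every lift.

\begin{ntt}\label{SG:count}
Let $H\subseteq\mathrm{GL}(M)$ be finite, and let $f_1,\dots,f_r\in S_k^H$ have
leading forms which are a homogeneous system of parameters. Suppose that the
product of their degrees is $|H|$. Then $S_k$ is free of rank $|H|$ over
$k\lbr f_1,\dots,f_r\rbr$. This ring is normal and $H$ acts faithfully, so
$S_k^H=k\lbr f_1,\dots,f_r\rbr$.
\end{ntt}

\begin{lem}\label{SG:orth}
Suppose that $M=M_0\oplus\ZZ\epsilon_1\oplus\dots\oplus\ZZ\epsilon_n$, and let
$\nu\in M_0$. Let $\mathsf B$ be the group generated by the permutations of the
$\epsilon_i$ and the involutions $\tau_i\colon\epsilon_i\mapsto\nu-\epsilon_i$, all
acting trivially on $M_0$. Let $\mathsf D$ be its subgroup of index $2$ involving
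an even number of the $\tau_i$. Put $y_i=x_{\epsilon_i}$ and
$\bar y_i=x_{\nu-\epsilon_i}$, and let $e_1,\dots,e_n$ be the elementary symmetric
functions of the products $y_i\bar y_i$. Then
$$
S_k^{\mathsf B}=k\lbr M_0\rbr_F\lbr e_1,\dots,e_n\rbr,\qquad
S_k^{\mathsf D}=S_k^{\mathsf B}\oplus S_k^{\mathsf B}z,\qquad
z=\sum_{|I|\text{ even}}\ \prod_{i\in I}\bar y_i\prod_{i\notin I}y_i.
$$
\end{lem}

\begin{proof}
Modulo the coordinates of $M_0$, the leading form of $e_j$ is, up to sign, the
$j$-th elementary symmetric function of the $y_i^2$. The product of the degrees is
$2^nn!$, so \ref{SG:count} gives the first equality.

We have $z-\tau_1z=\prod_i(y_i-\bar y_i)$. The factors are unit multiples of the
$x_{2\epsilon_i-\nu}$, so they are nonzero and pairwise coprime. If
$f\in S_k^{\mathsf D}$, then $f-\tau_if$ is independent of $i$ and is divisible by
$y_i-\bar y_i$. Hence $b=(f-\tau_1f)/(z-\tau_1z)$ lies in $S_k$. Both $b$ and $f-bz$
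are fixed by $\mathsf B$. The sum is direct since $\tau_1z\ne z$.
\end{proof}

\begin{prop}\label{SG:surj}
Let $\fp$ be a prime of $S_k$ of height at most $1$, or of height $2$ if $r\ge3$.
Put $H=W_\fp$. Then $S_R^H\to S_k^H$ is surjective for every lift $R$.
\end{prop}

\begin{proof}
By Lemma~\ref{IG:inertia}, $H$ is the pointwise stabilizer of a subspace of
$N\otimes\RR$ of codimension at most the height of $\fp$. So, for a suitable
system of simple roots, $H$ is the Weyl group of a standard Levi subgroup of
semisimple rank at most $2$. Let $L'$ be the derived subgroup of this Levi
subgroup. Its character lattice is $M/M_0$, where $M_0=M^H$.

Since the coroots are primitive, $L'$ has no direct factor $\PGL_2$ or $\SO_5$. If
$L'$ has rank $2$, then $r\ge3$, so $L'\ne G_2$. Nor is $L'$ equal to $\PGL_3$.
Otherwise $\frac13(\alpha_1^\vee+2\alpha_2^\vee)$ would lie in $N$, where
$\alpha_1,\alpha_2$ are the simple roots of $L'$. But its value on a neighbouring
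simple root of $G$ is not an integer. Hence $L'$ is one of
$$
1,\quad \SL_2,\quad \SL_2\times\SL_2,\quad \SL_3,\quad \Sp_4,\quad \SO_4.
$$

In the first four cases, for each factor $\SL_m$ lift a weight of its standard
representation to $M$. The $H$-orbit of the lift has $m$ elements
$\epsilon_1,\dots,\epsilon_m$. Take the elementary symmetric functions of degrees
$2,\dots,m$ in the $x_{\epsilon_i}$. Together with the coordinates of $M_0$, these
generate $S_k^H$ topologically, by \ref{SG:count}.

In the last two cases, lift a weight of the standard representation to
$\epsilon_1\in M$. Let $\epsilon_2$ be its image under the reflection exchanging the
two standard coordinates of $M/M_0$. Let $w_0\in H$ act as $-1$ on $M/M_0$, and put
$\nu=\epsilon_1+w_0\epsilon_1\in M_0$. Then $H$ is the group $\mathsf B$, resp.\
$\mathsf D$, of Lemma~\ref{SG:orth} with $n=2$.

In every case the formulas for the generators define $H$-invariant elements of
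$\mI\subset S_R$. A power series in them lifts by lifting its coefficients.
\end{proof}


\section{Lifting invariants}\label{LI}

We now compare $A_k$ with the image $A'$ of the reduction map $A_R\to A_k$.

\begin{lem}\label{LI:conductor}
For every lift $R$, the subring $A'$ contains an ideal $J$ of $A_k$ which lies in no
prime of height at most $1$. If $r\ge3$, we can choose $J$ to lie in no prime of
height at most $2$.
\end{lem}

\begin{proof}
Let $J$ be the sum of the ideals $\tr_H^W(S_k^H)$, for the groups $H$ of
Proposition~\ref{SG:surj}. The transfer commutes with reduction, so $J\subseteq A'$.
Every prime of $A_k$ lies under a prime of $S_k$ of the same height. We conclude by
Lemma~\ref{IG:transfer}.
\end{proof}

\begin{prop}\label{LI:main}
Suppose that $r\ge3$ and that $A_k$ satisfies $(S_3)$. Then, for every valuation
lift $R$, we have $A_R/\varpi A_R=A_k$, and $A_R$ satisfies $(S_3)$.
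\end{prop}

\begin{proof}
Since $\varpi$ is an invariant nonzero divisor, $A'=A_R/\varpi A_R$. Suppose that the
finite $A_R$-module $Q=A_k/A'$ is nonzero. Localize all modules at a minimal prime
$\fr$ of its support, and write $H^i$ for local cohomology at $\fr$. Now $Q$ is
nonzero of finite length.

The ideal $J$ annihilates $Q$, so the primes of $A_k$ over $\fr$ have height at least
$3$. Hence $H^i(A_k)=0$ for $i\le2$, and $\fr$ has height at least $4$. It follows
that $H^1(A')\simeq Q$ and $H^2(A')=0$. As $A_R$ is normal, $H^1(A_R)=0$.
Multiplication by $\varpi$ on $A_R$ therefore gives an exact sequence
$$
0\to Q\to H^2(A_R)\xrightarrow{\ \varpi\ }H^2(A_R)\to0.
$$
For each prime $\fp\subsetneq\fr$, normality gives
$\depth (A_R)_\fp+\operatorname{ht}(\fr/\fp)\ge3$. By Grothendieck's finiteness
theorem \cite[VIII, 2.3]{SGA2}, $H^2(A_R)$ is finitely generated. By Nakayama's
lemma it vanishes. So $Q=0$, a contradiction.

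Finally, a catenary Noetherian local ring satisfies $(S_3)$ if its quotient by a
nonzero divisor in the maximal ideal is equidimensional and satisfies $(S_3)$
\cite[5.12.2]{EGA}.
\end{proof}


\section{Wild torsion points}\label{WP}

We combine Proposition~\ref{LI:main} with the deformation in characteristic $p$.
The next lemma is a local form of an argument from \cite{ES,Ke}.

\begin{lem}\label{WP:cocycle}
Let a finite group $\Gamma$ act on a regular local ring $\OO$ of characteristic $p$,
trivially on the residue field, with $\OO$ finite over $\OO^\Gamma$. Suppose that a
nonzero homomorphism $\chi\colon\Gamma\to\FF_p$ vanishes on the inertia groups of
all primes of height at most $2$. Then $\OO^\Gamma$ does not satisfy $(S_3)$.
\end{lem}

\begin{proof}
View $\chi$ as a class in $H^1(\Gamma,\OO)$. It is nonzero, as we see by reducing to
the residue field. It restricts to zero on $\Gamma_0=\ker\chi$. By the projection
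formula, its annihilator in $\OO^\Gamma$ contains
$\tr_{\Gamma_0}^\Gamma(\OO^{\Gamma_0})$. By Lemma~\ref{IG:transfer}, this annihilator
is a proper ideal of height at least $3$.

If $(S_3)$ holds, the annihilator contains an $\OO^\Gamma$-regular sequence
$a_1,a_2,a_3$. It generates an ideal of height $3$ in $\OO$, so it is also
$\OO$-regular. Choose $b_i\in\OO$ with $wb_i-b_i=a_i\chi(w)$ for all $w$. The elements
$c_{ij}=a_ib_j-a_jb_i$ are invariant, and
$$
a_1c_{23}-a_2c_{13}+a_3c_{12}=0.
$$
So $c_{12}=a_1g_2-a_2g_1$ with $g_1,g_2\in\OO^\Gamma$, that is,
$a_1(b_2-g_2)=a_2(b_1-g_1)$. Hence $b_1-g_1=a_1b$ for some $b\in\OO$. Then
$wb-b=\chi(w)$ for all $w$, so the class is zero, a contradiction.
\end{proof}

\begin{ntt}
We call a tuple $t\in T_p^n$ \emph{wild} if some nonzero homomorphism $W_t\to\FF_p$
vanishes on all $w\in W_t$ with $\rho(w)\le2$. Wild tuples exist only if $r\ge3$. A
wild tuple remains wild when zeros are appended to it.
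\end{ntt}

\begin{thm}\label{WP:main}
If there is a wild tuple of length at most $h-1$, then $k\lbr M\rbr_F^W$ does not
satisfy $(S_3)$.
\end{thm}

\begin{proof}
We may assume that $k$ is algebraically closed and that $t\in T_p^{h-1}$. Take $R$
of characteristic $p$ and $\OO$ as in Proposition~\ref{DT:point}. If $A_k$ satisfies
$(S_3)$, then so does $A_R$, by Proposition~\ref{LI:main}. As $A_R$ is excellent, so
does its completed local ring $\OO^{W_t}$. By Proposition~\ref{DT:point}(2), this
contradicts Lemma~\ref{WP:cocycle}.
\end{proof}


\part{The classification. Cobordism and examples.}

\section{Simple groups}\label{CL}

We prove the theorem of the introduction. We first construct wild tuples, and
then treat the Cohen--Macaulay cases.

\begin{lem}\label{CL:pair}
If $G$ is simply connected, $r\ge3$ and $p\mid\tor$, then there is a wild pair.
\end{lem}

\begin{proof}
By (T3), some pair $t=(t_1,t_2)$ killed by $p$ has a disconnected centralizer. By
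(T2), the reductive group $Z_G(t_1)$ is connected. Applying (T1) to it and to $t_2$,
we see that $W_t/W_t^\circ$ is a nontrivial $p$-group. So it maps onto $\FF_p$.

It remains to show that each $w\in W_t$ with $\rho(w)\le2$ lies in $W_t^\circ$. The
pointwise stabilizer of the fixed space of $w$ is the Weyl group of a Levi subgroup
$L$ of semisimple rank at most $2$. The derived subgroup of $L$ is simply connected,
and its factors have type $A$ or $C$. So $L$ has no torsion primes, and $Z_L(t)$ is
connected by (T3). By (T1) for $L$, the element $w$ is a product of reflections
fixing $t$.
\end{proof}

\begin{lem}\label{CL:single}
Suppose that $p$ divides $|\pi_1(G)|$, and that $G$ is not isomorphic to $\PGL_3$,
$\PSp_6$, $\PSp_8$, $\PSO_8$ or any $\SO_m$. Then there is a wild element $t\in T_p$.
\end{lem}

\begin{proof}
Let $\Omega\simeq\pi_1(G)$ be the stabilizer of the fundamental alcove in
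$N\rtimes W$. It permutes the $r+1$ vertices of the alcove, and the vertex $0$ has
trivial stabilizer. Let $\omega\in\Omega$ have order $q>1$, a power of $p$.

The fixed affine subspace of $\omega$ meets the open alcove. It has a rational
direction and contains the point $\frac1q\sum_i\omega^i(0)$ of $N[1/p]$, so its points
in $N[1/p]$ are dense in it. Choose such a point $\xi$ in the open alcove, whose
barycentric coordinates differ on different $\omega$-orbits of vertices. The
stabilizer of $\xi$ in $N\rtimes W$ lies in $\Omega$ and preserves the $\omega$-orbit
of $0$. So it equals $\langle\omega\rangle$.

Let $t$ be the class of $\xi$ in $N[1/p]/N=T_p$. Then $W_t$ is cyclic of order $q$,
generated by the linear part of $\omega$. Every generator has the same value of
$\rho$, namely $r+1$ minus the number of $\omega$-orbits on the extended Dynkin
diagram. If this value is at least $3$, then $t$ is wild. From \cite[Planches]{BoLie}
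we obtain the following values.
$$
\begin{array}{c|c|c|c|c|c|c}
\text{type}&A_{n-1}&B_n&C_n&D_n&E_6&E_7\\ \hline
\rho&n-n/q&1&\lceil n/2\rceil&2\text{ or }d_n&4&3
\end{array}
$$
In type $D_n$, the value is $2$ for the generator of $\pi_1(\SO_{2n})$. For the
other nontrivial elements it is $d_n=n/2$ if $n$ is even and $d_n=(n+3)/2$ if $n$ is
odd. So some $\omega$ gives $\rho\ge3$ unless $G$ is one of the excluded groups. Here
we use that $\PGL_2$, $\PSp_4$, $\SL_4/\mu_2$ and the half-spin groups of type $D_4$
are special orthogonal groups.
\end{proof}

\begin{lem}\label{CL:small}
Let $p=2$. The group $\PSp_6$ has a wild triple, and the groups $\PSp_8$ and $\PSO_8$
have wild pairs.
\end{lem}

\begin{proof}
In each case $M$ is the lattice of vectors in $\ZZ^r$ with even sum, and $W$ consists
of signed permutations and contains $-1$. We use the fact that two shortest vectors
of a Euclidean lattice which are congruent modulo twice the lattice are equal up
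to sign.

For $\PSp_6$ take $t$ with $\ker t=2M$. An element of $W_t$ preserves each short root
up to sign, so $W_t=\{\pm1\}$. As $\rho(-1)=3$, the triple is wild.

For $r=4$, consider the shortest vectors $n_1=(0,0,0,1)$ and $n_2=\frac12(1,1,1,1)$
of $N$, and let $t$ be the class of $(n_1/2,n_2/2)$. An element of $W_t$ preserves
$n_1$ and $n_2$ up to sign. The signs agree because the two vectors are not
orthogonal. Hence $W_t=\{\pm1\}\times\mathfrak S_3$, where $\mathfrak S_3$ permutes the
first three coordinates. We have $\rho(-\sigma)\ge3$ for all $\sigma\in\mathfrak S_3$,
so the first projection shows that $t$ is wild.
\end{proof}

\begin{ntt}\label{CL:loo}
We recall Looijenga's theorem. Let $G$ be simple and simply connected, and let $E$
be an elliptic curve over an algebraically closed field. Then $\Hom(M,E)/W$ is the
weighted projective space $\PP(1,g_1,\dots,g_r)$, where $\sum g_i\alpha_i^\vee$ is the
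coroot of the highest root. Over $\CC$ this is proved in \cite{Loo}, and again in
\cite{FM}. We need it in positive characteristic, for which we refer to \cite{Da}.
\end{ntt}

\begin{prop}\label{CL:cm}
The ring $A_k$ is Cohen--Macaulay if $h=1$, if $h=2$ and $p\nmid|\pi_1(G)|$, and if $G$
is $\PGL_3$, $G_2$ or $\SO_{2n}$.
\end{prop}

\begin{proof}
We may assume that $k$ is algebraically closed, so that $F$ is determined up to
isomorphism by its height.

If $h=1$, then $A_k$ is a completion of $k[M]^W$. Let $\tilde M$ be the weight
lattice. The polynomial ring $k[\tilde M]^W$ is graded by the finite group
$\tilde M/M$, and $k[M]^W$ is its part of degree $0$. So $k[M]^W$ is a direct summand
of a finite Cohen--Macaulay extension, and is Cohen--Macaulay.

Let $h=2$ and $p\nmid|\pi_1(G)|$. Replacing $M$ by $\tilde M$ does not change $S_k$, so
we may assume that $G$ is simply connected. Now $F$ is the formal group of a
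supersingular elliptic curve $E$, and $S_k$ is the completed local ring of
$\Hom(M,E)$ at the origin. By \ref{CL:loo}, $A_k$ is a completed local ring of a
weighted projective space. It is thus the ring of invariants of a group scheme
$\mu_e$ acting diagonally on a power series ring, and is Cohen--Macaulay.

For $\PGL_3$ and $G_2$, the ring $A_k$ is normal of dimension $2$. For $\SO_{2n}$ it is
free over a power series ring, by Lemma~\ref{SG:orth} with $M_0=0$.
\end{proof}

\begin{proof}[Proof of the theorem of the introduction]
Part (1) is Theorem~\ref{RC:main}, together with the remark on $\SO_{2n+1}$ in
\ref{RC:datum}. In part (2), the listed cases are Cohen--Macaulay by
Proposition~\ref{CL:cm}. In the other cases we have $h\ge2$, $p\mid\tor$ and $r\ge3$,
and $G$ is not a special orthogonal group.

If $p\nmid|\pi_1(G)|$, then $h\ge3$. We may assume that $G$ is simply connected, and
Lemma~\ref{CL:pair} gives a wild pair. If $p$ divides $|\pi_1(G)|$, then
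Lemmas~\ref{CL:single} and~\ref{CL:small} give a wild tuple of length at most $h-1$,
since the four pairs $(G,h)$ were excluded. In both cases Theorem~\ref{WP:main}
applies.
\end{proof}


\section{Other coefficient rings}\label{CR}

The negative results over fields pass to the coefficient rings of cobordism and of
Morava $E$-theory. By a \emph{power series subring} of $A_R$ we mean the image of an
injective continuous $R$-algebra map $R\lbr X_1,\dots,X_r\rbr\to A_R$ which sends the
$X_i$ into $\mI$.

\begin{prop}\label{CR:spec}
Let $R$ be a lift which is a domain, not necessarily Noetherian. If $A_R$ is a finite
free module over a power series subring $B$, then $A_k$ is Cohen--Macaulay. If
$A_R=B$, then $A_k$ is regular.
\end{prop}

\begin{proof}
Write $B=R\lbr f_1,\dots,f_r\rbr$, and let $m$ be the rank of $A_R$ over $B$. By
\ref{IG:finite}, $S_R$ is a finite $B$-module. Its generic rank is $m|W|$. So the
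quotient $S_R\otimes_Bk$ of $S_R$ has finite dimension, at least $m|W|$, over $k$. The
$x_i$ lie in its Jacobson radical and are therefore nilpotent in it. It follows
that $S_R\otimes_Bk=S_k/(f_1,\dots,f_r)$.

Hence the $f_i$ form a system of parameters of $S_k$, and $S_k$ is free of rank at
least $m|W|$ over $B_k=k\lbr f_1,\dots,f_r\rbr$. So $A_k$ has rank at least $m$ over
$B_k$. The image $A'$ of $A_R$ is generated over $B_k$ by $m$ elements. By
Lemma~\ref{LI:conductor}, it agrees with $A_k$ at all primes of $B_k$ of height at
most $1$. Thus $A'$ is free of rank $m$. A free module is the intersection of its
localizations at the primes of height $1$, so $A'=A_k$. Both assertions follow.
\end{proof}

\begin{cor}\label{CR:cob}
Let $G$ be simple and simply connected. Let $F$ be the universal law over $R=\LL$,
or the universal deformation of a law of finite height $h\ge3$ over its Lubin--Tate
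ring $R$.
\begin{enumerate}
\item The ring $R\lbr M\rbr_F^W$ is a power series ring if and only if $G$ is $\SL_n$
or $\Sp_{2n}$.
\item If $G$ is $\Spin_n$ with $n\ge7$, or has type $F_4$, $E_6$, $E_7$ or $E_8$, then
$R\lbr M\rbr_F^W$ is not a finite free module over any power series subring.
\end{enumerate}
In the Lubin--Tate case we assume that $p\mid\tor$ unless $G$ is $\SL_n$ or $\Sp_{2n}$.
\end{cor}

\begin{proof}
For each $p$, the ring $\LL$ is a lift of a law of height $3$ over $\FF_p$. So the
negative assertions follow from Proposition~\ref{CR:spec} and the main theorem.

For $\SL_n$ and $\Sp_{2n}$, let $B$ be the power series subring on the symmetric
functions of section~\ref{SG}. The symmetric algebra of $M$ is free of rank $|W|$
over the ring generated by their leading forms, with a homogeneous basis containing
$1$. By completeness, $S_R$ is free of rank $|W|$ over $B$, with a basis containing
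$1$. So $A_R$ lies in the fraction field of $B$, and the intersection of that field
with $S_R$ is $B$.
\end{proof}


\section{Examples}\label{EX}

We end with the smallest wild tuples and with some isolated singularities. The
field $k$ is algebraically closed.

\begin{ex}
Let $G=\Spin_7$ and $p=2$. Let $t$ be a basis of the $2$-torsion of a maximal torus
of $G_2\subset\Spin_7$. Then $W_t=\{\pm1\}$. In height $2$, this pair appears on the
deformation to characteristic $0$, and it shows that the invariants are singular.
From height $3$ on, it appears in characteristic $2$. There $-1$ has an isolated
fixed point in dimension $3$, and the Cohen--Macaulay property is lost.

For $G=\PGL_4$ and $p=2$, the wild element of Lemma~\ref{CL:single} has stabilizer
$\ZZ/4$. So the invariants fail to be Cohen--Macaulay from height $2$ on. Those of
the isogenous group $\SO_6$ form a hypersurface in every finite height, and those
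of $\SL_4$ are smooth.
\end{ex}

\begin{ex}
Let $(G,p)$ be one of the pairs in the table below, with $G$ simply connected. Then
$p$ is a torsion prime of $G$ but of no proper Levi subgroup. For a nonmaximal prime
$\fp$ of $S_k$, the ring $S_k^{W_\fp}$ is regular by Theorem~\ref{RC:main}, and it is
\'etale over $A_k$ at $\fp$. So $A_k$ has an isolated singularity when $h\ge2$.

For $h=2$ this is the unique isolated singular point of the weighted projective
space of \ref{CL:loo}. We write $\frac1e(a_1,\dots,a_r)$ for the quotient by $\mu_e$
acting with weights $a_i$. For $h\ge3$ the ring is normal and fails $(S_3)$, so its
depth is exactly $2$.
$$
\begin{array}{c|c||c|c|c}
G&p&h=1&h=2&h\ge3\\ \hline
\Spin_7&2&\text{smooth}&\frac12(1,1,1)&\text{dimension $3$, depth $2$}\\[2pt]
\Spin_8&2&\text{smooth}&\frac12(1,1,1,1)&\text{dimension $4$, depth $2$}\\[2pt]
F_4&3&\text{smooth}&\frac13(1,1,2,2)&\text{dimension $4$, depth $2$}\\[2pt]
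E_6&3&\text{smooth}&\frac13(1,1,1,2,2,2)&\text{dimension $6$, depth $2$}\\[2pt]
E_8&5&\text{smooth}&\frac15(1,1,2,2,3,3,4,4)&\text{dimension $8$, depth $2$}
\end{array}
$$
\end{ex}


\end{document}
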